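\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,cite}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\FF}{\mathbb F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\sh}{\mathsf h}
\newcommand{\sff}{\mathsf f}
\newcommand{\se}{\mathsf e}
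\newcommand{\la}{\lambda}
\newcommand{\al}{\alpha}
\newcommand{\av}{\alpha^\vee}
\newcommand{\Sym}{\operatorname{Sym}}

\title{Difference operators of Hilbert scheme type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Rains has deformed the symmetric powers of a rational surface with a smooth anticanonical curve by means of elliptic difference operators in $n$ variables. He conjectured that an extension of his construction deforms the Hilbert scheme of $n$ points, and he left open whether his algebras are noetherian. We prove the deformation statement and the noetherian property over $\C$. The operators are characterized by simple poles, residue relations and prescribed zeros. We determine their leading coefficients, and deduce that they form vector bundles whose commutative limits are the direct images of line bundles on the Hilbert scheme. For every such surface other than the plane there is an explicit cone of degrees, containing ample classes, in which the deformation is flat and noetherian for all values of the parameters. For the plane we obtain flatness for very general parameters.
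\end{abstract}

\tableofcontents

\section{Introduction}

Let $X$ be a smooth complex projective rational surface with a smooth anticanonical curve
\begin{equation}
E=\C/\Lambda,\qquad \Lambda=\Z+\tau\Z,\qquad \operatorname{Im}\tau>0 .
\end{equation}
The line bundles on its Hilbert scheme of points $X^{[n]}$ are of the form
\begin{equation}\label{pic}
\cO(M,r)=M_{(n)}\otimes(\det\cO^{[n]})^{\otimes r},\qquad M\in\operatorname{Pic}X,\quad r\in\Z,
\end{equation}
where $M_{(n)}$ comes from $M^{\boxtimes n}$ via the symmetric power and $\cO^{[n]}$ is the tautological bundle~\cite{Fog73}. By a noncommutative deformation of $X^{[n]}$ we mean a flat deformation of the spaces of sections of the powers of an ample bundle, together with their associative multiplication. Keeping to $r=0$ only detects the symmetric power $\Sym^nX$.

For affine surfaces such deformations are well understood. We refer to Gordon and Stafford~\cite{GS05} for $\C^2$, and to Braverman, Finkelberg and Nakajima~\cite{BFN21} for the Coulomb branch approach. Commutative deformations of projective Hilbert schemes were found in~\cite{NS07,Hit12}. The work closest to ours is Rains' theory of elliptic double affine Hecke algebras~\cite{Rai20}, which extends his treatment of $n=1$ in~\cite{Rai16}. The spherical algebras of type $C^\vee C_n$ depend on a shift $q$ and a coupling $t$, and Rains proves that they deform $\Sym^nX$. Two problems are left open there. First, he conjectures that operators which also change $t$ by multiples of $q$ give a deformation of $X^{[n]}$. Second, he points out that the algebras are not known to be noetherian, even in type $C^\vee C_n$. These two problems are the subject of this paper.

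The operators in question have the form
\begin{equation}\label{op}
D=\sum_{\la}c_\la(z)T^\la,\qquad T^\la=\exp(q\,\la\cdot\partial_z),\qquad z\in\C^n,
\end{equation}
and are invariant under signed permutations. They depend on a parameter $p=(q,\kappa,t,x_1,\ldots,x_m)$ and have a degree $v=(d,b,r,r_1,\ldots,r_m)\in\Z^{m+3}$. Their coefficients are quasi-periodic, have simple poles whose residues cancel in pairs, and vanish on prescribed hyperplanes. We call them operators of \emph{Hilbert scheme type}, and write $S_p(v)$ for the space they form. There is a shift $p\mapsto p+v$ of the parameter, sending $t$ to $t+rq$, such that
\begin{equation}\label{comp}
S_{p+v}(v')\,S_p(v)\subset S_p(v+v').
\end{equation}
We use our own normalization, and no result of~\cite{Rai20} is assumed.

Our first main result is the following form of the conjecture. For $q=t=0$ the remaining parameters define a surface $X_p$, and $v$ defines a line bundle $\cO(v)$ on $X_p^{[n]}$. Whenever $\cO(v)$ is nef, and in other cases too, there is an isomorphism
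\begin{equation}\label{main}
S_p(v)\simeq H^0(X_p^{[n]},\cO(v)),\qquad q=t=0,
\end{equation}
compatible with products. Moreover, $\dim S_p(v)$ is the same for \emph{all} $p\in\C^{m+3}$ when $v$ lies in the cone
\begin{equation}\label{cone}
\cC:\qquad r\ge0,\quad d\ge0,\quad 0\le r_j\le d,\quad 2b\ge\sum_j(2r_j-d)_+,\quad 2b+4d>\sum_jr_j,
\end{equation}
where $s_+=\max(s,0)$. This cone contains ample classes for each $X_p$. It therefore yields a flat deformation of $X_p^{[n]}$, with no exceptional values of $q$ or $t$.

Our second main result is that for every $v\in\cC$ and every $p$, the $\Z$-algebra
\begin{equation}\label{Zalg}
A=\bigoplus_{i\le j}A_{ji},\qquad A_{ji}=S_{p+iv}((j-i)v),
\end{equation}
is left and right noetherian. The case $r=0$ is that of the spherical $C^\vee C_n$ algebras.

The approach comes from the paper of Rains and Ruijsenaars~\cite{RR13} on the Sklyanin algebra, which is the case $n=1$, $m=b=0$. They recognize the operators of that algebra by their poles and residues. The residue relations bound the poles of the leading coefficient, every coefficient within the bound is realized, and the order is lowered by subtraction. (Ginzburg, Kapranov and Vasserot~\cite{GKV97} gave an earlier residue description of Hecke algebras.) In our setting the difficulty lies in the realization step. We build an operator with a given leading term by following a straight segment and acting once at each wall it meets. This device is borrowed from Webster's work on Coulomb branch algebras~\cite{Web16}. The noetherian property then follows by applying an argument of Artin and Van den Bergh~\cite{AV90} to the leading coefficients, one chamber at a time. A similar chamber decomposition is used in~\cite{BFN18}.

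We should state the limits of these results. We work over $\C$, whereas \cite{Rai20} allows a general base. Outside $\cC$ we prove constancy of $\dim S_p(v)$ only away from a proper analytic set of parameters, and under a vanishing hypothesis. The plane has no ample class in $\cC$, so for it we only get flatness for very general $p$. We do not compare the fibres $q=0$, $t\neq0$ with the moduli spaces of~\cite{NS07}.

The paper is organized as follows. Section~2 fixes notation and contains the one residue computation we need, Lemma~2.1. In Section~3 we define the operators and determine their leading coefficients. The outcome is Theorem~3.4, which holds for all degrees and parameters. For $r=0$ the corresponding flatness statements are due to Rains.

Section~4 deals with Hilbert schemes. The surfaces $X_p$ are described in Subsection~4.1, the isomorphism~\eqref{main} is obtained in Subsection~4.2 (Theorem~4.2), and flatness of the spaces $S_p(v)$ in Subsection~4.3 (Theorem~4.4). Section~5 establishes the noetherian property (Theorem~5.3). Appendix~A contains the proof of the realization lemma, and Appendix~B treats the two surfaces $\FF_1$ and $\PP^2$ that are not of the form $X_p$.

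\section{Preliminaries}

Let $\theta(z)=\theta_1(z|\tau)$ be the odd Jacobi theta function, and put $\Theta(z)=\prod_{i=1}^n\theta(z_i)^2$. We write elements of $\Lambda$ as $\omega=\omega_1+\omega_2\tau$ with $\omega_1,\omega_2\in\Z$. Then
\begin{equation}\label{aut}
\Theta(z+\omega\gamma)=\exp\big(-4\pi i\omega_2\,\gamma\cdot(z+\omega\gamma/2)\big)\Theta(z),\qquad\gamma\in\Z^n .
\end{equation}
Let $W$ be the group of signed permutations. The quotient map
\begin{equation}
\pi\colon E^n\to E^n/W=\Sym^n\PP^1=\PP^n
\end{equation}
is finite and flat, and $\Theta$ is a section of $\pi^*\cO(1)$.

The roots are the short roots $\pm\epsilon_i\pm\epsilon_j$, $i\neq j$, and the long roots $\pm2\epsilon_i$. The coroot $\av=2\al/|\al|^2$ lies in $\Z^n$ and satisfies $2\av=|\av|^2\al$. We order $\R^n$ lexicographically. The largest point $\la$ of a $W$-orbit is \emph{dominant}, that is, $\la_1\ge\cdots\ge\la_n\ge0$. Its stabilizer is denoted by $W_\la$. The exponents in~\eqref{op} belong to
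\begin{equation}
L=\Z^n\cup(\tfrac12+\Z)^n,
\end{equation}
on which all roots take integer values. The symbols $T^\la$ are regarded as linearly independent even when $q=0$.

The parameter $p=(q,\kappa,t,x_1,\ldots,x_m)$ ranges over $\cP=\C^{m+3}$. For special $p$ different poles and zeros collide, so we impose all conditions on $\C^n\times\cP$, where they stay apart. By a \emph{germ family} at $p_0$ we mean a choice, for each $z_0\in\C^n$, of a meromorphic germ at $(z_0,p_0)$. No continuity in $z_0$ is required. A \emph{unit} is a family of invertible holomorphic germs. Since $\Lambda^n$ acts freely on $\C^n$, there are units with any prescribed factor of automorphy: take the germ $1$ on a set of coset representatives and extend.

Consider finite sums $C=\sum c_\la T^\la$ whose coefficients are germ families at $p_0$. An affine map $g\colon\xi\mapsto\mu+w\xi$, with $\mu\in L$ and $w\in W$, acts on them by
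\begin{equation}\label{act}
gC=\sum_\la(gc_\la)T^{g\la},\qquad (gc)(z)=c(w^{-1}(z+q\mu)).
\end{equation}
Thus $W$ acts by conjugation, and the translation by $\mu$ acts as left multiplication by $T^\mu$. Given $\xi\in\R^n$ and $b\in\Z$, we say that $C$ has \emph{type} $(\xi,b)$ if the substitution $z\to z+\omega\gamma$ multiplies $c_\la(z)/\Theta(z+q\xi)^b$ by
\begin{equation}\label{type}
\exp\big(2\pi i\kappa\omega_2\,\gamma\cdot(\la-\xi)\big).
\end{equation}
In that case $gC$ has type $(g\xi,b)$.

An \emph{affine root} is a function $a(\xi)=\al\cdot\xi-k$, with $\al$ a root and $k\in\Z$. We associate to it
\begin{equation}
s_a\xi=\xi-a(\xi)\av,\qquad \hat a=\al\cdot z+kq,\qquad H(a,\omega)=\{\hat a=\omega\}\subset\C^n\times\cP .
\end{equation}
The \emph{root hyperplanes} $H(a,\omega)$, $\omega\in\Lambda$, are distinct, except that $H(-a,-\omega)=H(a,\omega)$. Fix $H=H(a,\omega)$ and set
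\begin{equation}
\chi_\kappa(\xi)=\exp\big(\pi i\kappa\omega_2|\av|^2a(\xi)\big).
\end{equation}
We say that $C$ satisfies the \emph{residue condition} along $H$ if its coefficients have at most simple poles along $H$ and
\begin{equation}\label{res}
c_\la+\chi_\kappa(\la)\,c_{s_a\la}\quad\text{is regular along $H$, for all }\la .
\end{equation}
In particular, $c_\la$ is regular along $H$ if $a(\la)=0$. The action~\eqref{act} permutes these conditions, because $g\hat a=\widehat{a\circ g^{-1}}$.

\begin{lemma}\label{refl}
Let $C$ have type $(\xi,b)$ and satisfy the residue condition along $H=H(a,\omega)$. Let $f,f'$ have at most simple poles along $H$, with $f+\chi_{\kappa+2bq}(\xi)f'$ regular along $H$. Then $fC+f'\,s_aC$ satisfies the residue condition along $H$.
\end{lemma}
\begin{proof}
Write $\la'=s_a\la$ and $\chi=\chi_\kappa$, so that $\chi(\la)\chi(\la')=1$. The reflection $\sigma z=z-(\hat a-\omega)\av$ fixes $H$ pointwise. Let $C^\sigma$ have the coefficients $\chi(\la)\,c_{\la'}\circ\sigma$. It satisfies the residue condition along $H$, since $C$ does.

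The coefficient of $T^\la$ in $s_aC$ is $c_{\la'}(y)$, where $y=z-\hat a\av=\sigma z-\omega\av$. By~\eqref{aut} and~\eqref{type},
\[
c_{\la'}(\sigma z)=\frac{\chi(\la')}{\chi(\xi)}\exp\big(-4\pi ib\omega_2\,\av\cdot(y+q\xi+\omega\av/2)\big)\,c_{\la'}(y).
\]
On $H$ we have $\al\cdot(y+q\xi+\omega\av/2)=q\,a(\xi)$. Hence $s_aC=UC^\sigma$ for a unit $U$ with $U|_H=\chi_{\kappa+2bq}(\xi)$. Both $f+Uf'$ and $f+f\circ\sigma$ are regular along $H$, and therefore so is $Uf'-f\circ\sigma$. It remains to treat $fC+(f\circ\sigma)C^\sigma$.

The functions $F_\la=fc_\la$ have at most double poles along $H$, and the functions $G_\la=F_\la+\chi(\la)F_{\la'}$ have at most simple poles. The coefficients to be examined are
\[
N_\la=F_\la+\chi(\la)F_{\la'}\circ\sigma=(F_\la-F_\la\circ\sigma)+G_\la\circ\sigma .
\]
Since $\sigma$ changes the sign of $\hat a-\omega$, the double pole cancels. For the same reason $N_\la+\chi(\la)N_{\la'}=G_\la+G_\la\circ\sigma$ is regular along $H$.
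\end{proof}

\section{Operators of Hilbert scheme type}

Fix a degree $v=(d,b,r,r_1,\ldots,r_m)\in\Z^{m+3}$ with $d\ge0$, and put
\begin{equation}
B_d=\{-d/2,1-d/2,\ldots,d/2\}^n,\qquad \rho_j=d/2-r_j,
\end{equation}
\begin{equation}
p+v=(q,\ \kappa+2bq,\ t+rq,\ x_1+\rho_1q,\ldots,x_m+\rho_mq).
\end{equation}
The zeros of the coefficients are indexed by \emph{weights}. These are the triples
\begin{equation}
(\beta,y,\rho)=(\al,t,r)\quad(\al\text{ a short root}),\qquad(\beta,y,\rho)=(\pm\epsilon_i,x_j,\rho_j).
\end{equation}
Note that $\beta\cdot\la\in\rho+\Z$ for $\la\in(d/2+\Z)^n$. We call $D=\sum c_\la T^\la$ \emph{admissible} of degree $v$ if it has the following properties.

\medskip\noindent
(i) It is $W$-invariant, has type $(0,b)$, and is supported in $B_d$.

\smallskip\noindent
(ii) Its coefficients have poles only along root hyperplanes, and the residue condition holds along each of these.

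\smallskip\noindent
(iii) For each weight and each $k\in\rho+\Z$ with $\rho\le k<\beta\cdot\la$, the coefficient $c_\la$ vanishes along $\beta\cdot z+y+kq\in\Lambda$.
\medskip

The same conditions, imposed on meromorphic functions over open subsets of $\PP^n\times\cP$, define an analytic sheaf $\cS(v)$. An admissible germ family at $p_0$ amounts to a choice of one element in each stalk of $\cS(v)$ along $\PP^n\times\{p_0\}$. Its restriction to $p=p_0$ makes sense, since no root hyperplane contains $\C^n\times\{p_0\}$. We define $S_{p_0}(v)$ as the space of operators~\eqref{op}, with coefficients meromorphic on $\C^n$, that arise as such restrictions. For generic $p_0$ a more direct description is given in Corollary~3.5.

\begin{lemma}\label{prod}
If $D$ is admissible of degree $v$ at $p$, and $D'$ is admissible of degree $v'$ at $p+v$, then $D'D$ is admissible of degree $v+v'$ at $p$. In particular, \eqref{comp} holds.
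\end{lemma}
\begin{proof}
We have $D'D=\sum_\mu c'_\mu C_\mu$, where $C_\mu=T^\mu D$ has type $(\mu,b)$ and satisfies~(ii). Property~(i) follows from~\eqref{aut} and~\eqref{type}.

Fix $H(a,\omega)$. As $D$ is $W$-invariant, we have $s_aC_\mu=C_{s_a\mu}$. If $s_a\mu=\mu$, then $c'_\mu$ is regular along $H(a,\omega)$. Otherwise Lemma~\ref{refl} applies to $c'_\mu C_\mu+c'_{s_a\mu}s_aC_\mu$, its hypothesis being the residue condition for $D'$. This proves~(ii).

For (iii), let $\rho+\rho'\le k<\beta\cdot(\mu+\la)$ and consider $c'_\mu(z)c_\la(z+q\mu)$ along $\beta\cdot z+y+kq\in\Lambda$. Both factors are regular there. If $k-\rho<\beta\cdot\mu$, the first one vanishes. If not, then $\rho\le k-\beta\cdot\mu<\beta\cdot\la$ and the second one vanishes.
\end{proof}

To describe leading coefficients, we introduce the $W_\la$-invariant products
\begin{equation}\label{PZ}
P_\la=\prod_{\al}\ \prod_{0\le k<\al\cdot\la}\theta(\al\cdot z+kq),\qquad
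Z_\la=\prod_{(\beta,y,\rho)}\ \prod_{\rho\le k<\beta\cdot\la}\theta(\beta\cdot z+y+kq),
\end{equation}
where $k$ increases in unit steps. Let $\cL_\la$ be the line bundle on $E^n\times\cP$ whose sections are the holomorphic functions $f$ for which $(fZ_\la/P_\la)T^\la$ has type $(0,b)$. The sheaf
\begin{equation}
\cG_\la=(\pi_*\cL_\la)^{W_\la}
\end{equation}
is a direct summand of a vector bundle on $\PP^n\times\cP$. Hence it is a vector bundle, and its formation commutes with restriction to a value of $p$.

\begin{lemma}\label{upper}
Let $D$ be admissible, let $\la\in B_d$ be dominant, and assume $c_\nu=0$ for $\nu>\la$. Then $c_\la P_\la/Z_\la$ is holomorphic and $W_\la$-invariant.
\end{lemma}
\begin{proof}
Suppose $c_\la$ has a pole along $H(a,\omega)$, where we may take $\al>0$. By~\eqref{res}, the point $s_a\la=\la-(\al\cdot\la-k)\av$ differs from $\la$ and lies in the support of $D$. This forces $k<\al\cdot\la$. By $W$-invariance, $s_\al s_a\la=\la-k\av$ lies in the support too, which forces $k\ge0$. Thus $c_\la P_\la$ is holomorphic. The zero hyperplanes of $Z_\la$ are distinct from each other and from the root hyperplanes, so (iii) gives divisibility by $Z_\la$. Invariance follows from~(i).
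\end{proof}

The next lemma says that this bound is sharp. It is the key to all that follows, and it is proved in Appendix~A.

\begin{lemma}\label{key}
Let $p_0\in\cP$, let $\la\in B_d$ be dominant, and let $f$ be a $W_\la$-invariant germ family of sections of $\cL_\la$ at $p_0$. Then there is an admissible $D$ with
\begin{equation}
c_\la=fZ_\la/P_\la,\qquad c_\nu=0\quad(\nu>\la).
\end{equation}
\end{lemma}

\begin{theorem}\label{local}
The sheaf $\cS(v)$ is a vector bundle on $\PP^n\times\cP$. It has a filtration by subbundles with quotients $\cG_\la$, where $\la$ runs over the dominant points of $B_d$. For every $p$, the restriction $\cS(v)|_p$ embeds in the sheaf of operators with meromorphic coefficients, and
\begin{equation}
S_p(v)=H^0(\PP^n,\cS(v)|_p).
\end{equation}
\end{theorem}
\begin{proof}
The largest exponent of a nonzero $W$-invariant operator is dominant. Filter $\cS(v)$ by this exponent. By Lemmas~\ref{upper} and~\ref{key}, the map $D\mapsto c_\la P_\la/Z_\la$ identifies the quotients with the bundles $\cG_\la$. The filtration therefore splits locally and survives restriction to $p$. Since $Z_\la/P_\la$ restricts to a nonzero meromorphic function, a nonzero section of $\cS(v)|_p$ gives an operator with nonzero leading coefficient. The last assertion is now the definition of $S_p(v)$.
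\end{proof}

\begin{corollary}
Assume $q\notin\Q\Lambda$, and assume that none of $2t$, $2x_i$ and $x_i\pm x_j$ $(i\ne j)$ lies in $\Lambda+q\Z$. Then $S_p(v)$ consists of all operators that satisfy (i)--(iii) for this fixed value of $p$.
\end{corollary}
\begin{proof}
The hyperplanes in (ii) and (iii) remain distinct in $\C^n\times\{p\}$. Hence the sections of $\cS(v)|_p$ satisfy the conditions for fixed $p$, and the proof of Lemma~\ref{upper} applies to any operator that satisfies them. By the theorem, its leading terms can be removed one after another by subtracting local sections of $\cS(v)|_p$.
\end{proof}

For $n=1$ and $m=b=0$, these are the conditions that characterize the Sklyanin operators in~\cite{RR13}, with $\eta=q/2$ and $\mu=\exp(\pi i\kappa)$.

\section{The connection to Hilbert schemes}

\subsection{The surfaces $X_p$}

Let $\cP_0\subset\cP$ be given by $q=t=0$, and let $p\in\cP_0$. The functions $c(z)$ with at most simple poles on $\Lambda/2$ that satisfy
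\begin{equation}
c(z+1)=c(z),\qquad c(z+\tau)=\exp(\pi i\kappa)c(z),
\end{equation}
form a line bundle of degree $4$ on $E$. Let $\cV$ be its direct image on $\PP^1=E/\pm$. The ruled surface $\operatorname{Proj}\Sym\cV$ is $\FF_0$ or $\FF_2$. We write $\sh$ for its tautological class and $\sff$ for the class of a fibre. Evaluation of $c$ embeds $E$ in this surface as a curve of class $2\sh$, which is the anticanonical class. We define $X_p$ by blowing up the points $-x_1,\ldots,-x_m$ in turn on the strict transforms of $E$, and denote the total exceptional classes by $\se_j$. We say that $p$ is in \emph{general position} if none of $2x_i$ and $x_i\pm x_j$ $(i\ne j)$ lies in $\Lambda$.

Every rational surface with smooth anticanonical curve $E$, other than $\PP^2$ and $\FF_1$, is one of the $X_p$. Indeed, by adjunction a $(-1)$-curve meets $E$ once, and no smooth rational curve has self-intersection below $-2$. Hence the surface is obtained from $\PP^2$, $\FF_0$ or $\FF_2$ by blowing up points of $E$. A twofold blowup of $\PP^2$ is a blowup of $\FF_0$ or $\FF_2$. On these two surfaces, half the anticanonical class restricts to a bundle of degree $4$ on $E$, whose direct image recovers the ruling.

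We represent a local section $c$ of $\cV$ by
\begin{equation}\label{Vsec}
c(z)T^{1/2}+c(-z)T^{-1/2}.
\end{equation}
For $2z\notin\Lambda$ the symbols $T^{\pm1/2}$ are homogeneous coordinates on the fibre, and the point $z\in E$ is given by $T^{-1}=0$. Taking products, we identify sections of $\cO(d\sh+b\sff)^{\boxtimes n}$ with commutative expressions~\eqref{op} of type $(0,b)$, supported in $B_d$ and invariant under sign changes.

To a degree $v$ we attach the line bundle
\begin{equation}\label{Ov}
\cO(v)=\cO(M_v,r),\qquad M_v=d\sh+\big(b+(n-1)r\big)\sff-\sum_jr_j\se_j,
\end{equation}
on $X_p^{[n]}$. For $n\ge2$ this formula identifies $\Z^{m+3}$ with the Picard group. The ruling induces a morphism $\varpi\colon X_p^{[n]}\to\PP^n$. We shall use the following standard description of sections.

\begin{lemma}\label{hilb}
Let $X$ be a smooth surface and $r\ge0$. Over an open subset of $\Sym^nX$, the sections of $\cO(M,r)$ are the sections $F$ of $M^{\boxtimes n}$ that transform under $S_n$ by $\operatorname{sgn}^r$ and vanish to order at least $r$ along each pairwise diagonal. This identification is multiplicative, and holds in smooth families as well.
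\end{lemma}
\begin{proof}
Remove from $X^n$ and $X^{[n]}$ the loci where the support has fewer than $n-1$ points. They have codimension at least two, so sections are unaffected. What remains of $X^{[n]}$ is the quotient by $S_n$ of the blowup of what remains of $X^n$ along the diagonals~\cite{Bea83}. On this blowup, the determinant of evaluation at the $n$ points identifies $\det\cO^{[n]}$ with the ideal of the exceptional divisor, twisted by $\operatorname{sgn}$. Now take invariant sections.
\end{proof}

\subsection{The commutative limit}

The product
\begin{equation}
\Delta=\prod_{i<j}\theta(z_i+z_j)\theta(z_i-z_j)
\end{equation}
is invariant under sign changes, alternates under permutations, and has the same automorphy as $\Theta^{n-1}$. This accounts for the term $(n-1)r$ in~\eqref{Ov}.

\begin{theorem}\label{limit}
Let $p\in\cP_0$ and $d,r\ge0$. Assume that $p$ is in general position or that $\cO(v)$ is $\varpi$-nef. Then $D\mapsto\Delta^rD$ is an isomorphism
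\begin{equation}
\cS(v)|_p\simeq\varpi_*\cO(v).
\end{equation}
These isomorphisms are compatible with products, and they yield~\eqref{main}.
\end{theorem}
\begin{proof}
Compatibility with products is clear, since for $q=0$ composition is multiplication of Laurent polynomials. Twisting by $\cO_{\PP^n}(-b)$, we may assume $b=0$.

Let $\cB$ be either a point in general position or all of $\cP_0$. Let $\cF$ be the direct image of $\cO(v)$ on $\PP^n\times\cB$, described by Lemma~\ref{hilb}. We first prove
\begin{equation}\label{SF}
\Delta^r\cS(v)|_{\cB}=\cF .
\end{equation}
The hyperplanes $\al\cdot z\in\Lambda$ (for $\al>0$) and $\pm z_i+x_j\in\Lambda$ of $\C^n\times\cB$ are distinct. The points on two of them form a set of codimension two. Sections of both sides of~\eqref{SF} extend across its image: on the left by Theorem~\ref{local}, and on the right because $X_p^n\to\PP^n$ has equidimensional fibres and the order along a diagonal can be tested generically. So it suffices to compare stalks at a point $z_0$ on at most one of the hyperplanes. An element of the stalk of $\cS(v)$ is a germ at $z_0$ that is invariant under the stabilizer of $z_0$ in $\Lambda^n\rtimes W$ and satisfies (ii) and (iii) there.

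\emph{No root hyperplane.} Here $\Delta$ is a unit and the stabilizer is trivial. If $z_0$ lies on none of the hyperplanes, both stalks consist of all expressions with holomorphic coefficients. Otherwise we may assume that it lies on $z_1+x_j=0$. After restriction to $\cB$, condition~(iii) becomes divisibility of $c_\la$ by $(z_1+x_j)^{(\la_1-\rho_j)_+}$. This says that $T_1^{-d/2}D$ vanishes to order $r_j$ at $z_1+x_j=T_1^{-1}=0$, which is the condition defining $\cF$.

\emph{Generators near a root hyperplane.} Using $\Lambda^n\rtimes W$, we may assume that the hyperplane is $z_1=z_2$ or $2z_1=\omega$. In the second case we translate $z_1$ by $\omega/2$ and replace $c_\la$ by $\exp(-\pi i\kappa\omega_2\la_1)c_\la$. This respects products and removes the factors $\chi_\kappa$. In both cases, then, the hyperplane is $\zeta=\al\cdot z=0$ and the stabilizer is $\{1,s_\al\}$. For $\mu\in B_1$ with $\al\cdot\mu=1$ and a holomorphic germ $g$, put
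\[
R_\mu(g)=(1+s_\al)\big(\zeta^{-1}gT^\mu\big).
\]
If $\al$ is long, this is admissible with $d=1$. If $\al$ is short, it is admissible with $(d,r)=(1,1)$, and $R_\mu((\zeta+t)g)$ is admissible with $(d,r)=(1,0)$. A monomial $T^\nu$ with $\al\cdot\nu=0$ is admissible for any $r\ge0$.

Let $\la\in B_d$ with $\ell=\al\cdot\la\ge0$. Write $\la=\mu_1+\cdots+\mu_\ell+\nu$, with the $\mu_i$ as above and $\nu\in B_{d-\ell}$ orthogonal to $\al$. Form the product of $\ell$ operators $R_{\mu_i}$ and $T^\nu$. When $\al$ is short, use the version with $r=0$ in exactly $(\ell-r)_+$ factors. By Lemma~\ref{prod} the product is admissible of degree $v$. It is supported on the segment from $s_\al\la$ to $\la$. By varying $g$ in the leftmost factor, its coefficient at $\la$ can be made any holomorphic multiple of $Z_\la/P_\la$. (For $\ell=0$ we take invariant multiples of $T^\la$.)

Conversely, suppose $\al\cdot\la$ is maximal on the support of an element of the stalk. The proof of Lemma~\ref{upper} shows that $c_\la$ is such a multiple. By subtraction and induction on $\ell$, the products span the stalk.

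\emph{A long root.} Here $\Delta$ is a unit. By~\eqref{Vsec}, the stalk of $\Delta^{-r}\cF$ is generated by the $d$-fold products of the restricted operators $R_\mu(g)$, and these lie in $\cS(v)|_\cB$. For the other inclusion we need only express $T^\nu$ by such products. The identity
\[
4=\big(T_1^{1/2}+T_1^{-1/2}\big)^2-\zeta^2\big(\zeta^{-1}(T_1^{1/2}-T_1^{-1/2})\big)^2
\]
does this.

\emph{A short root.} Now $\Delta$ is $\zeta$ times an invariant unit, and the diagonal has the ideal $J=(\zeta,T_1/T_2-1)$. The stalk of $\cF$ consists of the $F\in J^r$ supported in $B_d$ with $s_\al F=(-1)^rF$. On $\cB$ we have $\zeta R_\mu(g)\in J$, while $R_\mu(\zeta g)$ has holomorphic coefficients. So each of our products, multiplied by $\zeta^r$, lies in $\cF$. Its coefficient at $\la$ is then an arbitrary multiple of $\zeta^{(r-\ell)_+}$, the multiplier being invariant if $\ell=0$.

Conversely, let $F\in\cF$. Its part supported on a coset of $\Z\al$ also lies in $\cF$, as $J$ is homogeneous for the grading by these cosets. Let $\la$ be the top exponent of this part. By symmetry, the part is $T^{s_\al\la}$ times a polynomial of degree $\ell$ in $T_1/T_2-1$. Membership in $J^r$ forces its top coefficient to be divisible by $\zeta^{(r-\ell)_+}$. We can therefore subtract one of the products and use induction. This completes the proof of~\eqref{SF}.

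The theorem follows for $p$ in general position. Now let $p\in\cP_0$ be arbitrary and let $\cO(v)$ be $\varpi$-nef. The anticanonical bundle $\cO(E,0)$ of $X_p^{[n]}$ is $\varpi$-nef, because $E+k\sff$ is nef for large $k$. It is ample on the general fibre $(\PP^1)^n$. The relative Kawamata--Viehweg theorem~\cite{KMM87} says that a line bundle has no higher direct images if its product with the anticanonical bundle is relatively nef and big. Thus $R^i\varpi_*\cO(v)=0$ for $i>0$. Taking $\cB=\cP_0$, base change gives $\c F|_p=\varpi_*\cO(v)$, and we conclude by restricting~\eqref{SF} to $p$.
\end{proof}

\subsection{Global sections}

Let $\la$ be dominant with $k$ nonzero entries. Then
\begin{equation}\label{Y}
Y_\la=E^n/W_\la=Y'_\la\times\PP^{n-k},
\end{equation}
where $Y'_\la$ is a product of symmetric powers of $E$ and is a quotient of $E^k$.

\begin{lemma}\label{pos}
Let $v\in\cC$ and $p\in\cP$, and let $\la\in B_d$ be dominant. Then $\cL_\la|_p$ descends to a bundle $\cM'\boxtimes\cO(c)$ on $Y_\la$, with $\cM'$ ample and $c\ge0$. Moreover, $H^i(\PP^n,\cG_\la|_p)=0$ for $i>0$.
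\end{lemma}
\begin{proof}
The stabilizer in $W_\la$ of a point of $E^n$ is generated by reflections $s_\al$ with $\al\cdot\la=0$. For descent we must show that such a reflection acts trivially on the fibres of $\cL_\la$ over $\al\cdot z=\omega$. There $s_\al z=z-\omega\av$. By~\eqref{aut} and~\eqref{type}, the factor of automorphy of $c_\la$ for this translation equals $1$ on the hyperplane. The function $Z_\la/P_\la$ is $s_\al$-invariant, and is finite and nonzero at a generic point of this hyperplane of $\C^n\times\cP$. So the action is trivial generically, and hence everywhere on the hyperplane. Every line bundle on~\eqref{Y} has the form $\cM'\boxtimes\cO(c)$.

The numerical class of $\cL_\la|_p$ is given by a quadratic form, to which each theta factor contributes the square of the linear part of its argument. From~\eqref{PZ} we read off the form
\begin{equation}\label{Q}
\sum_i\psi(\la_i)z_i^2+\sum_{i<j}\sum_\pm\min(r,\la_i\pm\la_j)(z_i\pm z_j)^2,
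\end{equation}
where
\[
\psi(s)=2b+8s-\sum_j\big[(s-\rho_j)_++(-s-\rho_j)_+\big].
\]
The function $\psi$ is concave, and \eqref{cone} gives $\psi(0)\ge0$ and $\psi(d/2)>0$. Hence $\psi>0$ on $(0,d/2]$. Thus \eqref{Q} is positive semidefinite, and is positive definite in $z_1,\ldots,z_k$. It follows that $c\ge0$ and that $\cM'$ is ample.

The cohomology of $\cM'$ is a summand of that of an ample bundle on $E^k$, so it vanishes in positive degrees. The K\"unneth formula gives the last assertion.
\end{proof}

\begin{theorem}\label{flat}
For $v\in\cC$ the spaces $S_p(v)$ form a vector bundle on all of $\cP$, and every global section of $\cG_\la|_p$ arises from the leading coefficient of an element of $S_p(v)$. For each $p_0\in\cP_0$, the cone $\cC$ contains degrees $v$ with $\cO(v)$ ample on $X_{p_0}^{[n]}$. For such $v$ the algebras~\eqref{Zalg} form a flat family over $\cP$, and at $p_0$ they reduce to the section ring
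\begin{equation}
\bigoplus_{j\ge0}H^0\big(X_{p_0}^{[n]},\cO(jv)\big).
\end{equation}
\end{theorem}
\begin{proof}
By Theorem~\ref{local} and Lemma~\ref{pos}, no step of the filtration of $\cS(v)|_p$ has higher cohomology. This gives the first two statements, by Grauert's base change theorem.

If $M$ is ample on $X_{p_0}$, then $\cO(kM,1)$ is ample for large $k$. Its degree satisfies $d>0$ and $0<r_j<d$, since $\sff$, $\se_j$ and $\sff-\se_j$ are effective. Increasing $b$ adds a multiple of the nef class $\varpi^*\cO(1)$, and eventually brings the degree into $\cC$. Positive multiples of $v$ lie in $\cC$ too, and $S_p(0)=\C$. Since $p_0+v=p_0$, the rest follows from Lemma~\ref{prod} and Theorem~\ref{limit}.
\end{proof}

As an illustration, take $n=2$, $m=0$ and $(d,b,r)=(2,0,2)$. The exponents $(0,0)$, $(1,0)$ and $(1,1)$ contribute $1+20+54=75$ dimensions. On the quadric, $M_v$ has bidegree $(2,4)$. The symmetric sections that vanish on the diagonal also form a space of dimension $120-45=75$.

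For degrees outside the cone we have a weaker statement.

\begin{corollary}\label{near}
Let $p_0$ and $v$ be as in Theorem~\ref{limit}, and assume that $H^1(X_{p_0}^{[n]},\cO(v))=0$. Then the spaces $S_p(v)$ form a vector bundle of rank $h^0(X_{p_0}^{[n]},\cO(v))$ outside a closed analytic subset of $\cP$ that avoids $p_0$.
\end{corollary}
\begin{proof}
By the Leray spectral sequence, $H^1(\PP^n,\cS(v)|_{p_0})$ embeds in the group assumed to vanish. Now apply semicontinuity and base change.
\end{proof}

When $X_{p_0}$ is a del Pezzo surface, the anticanonical bundle of $X_{p_0}^{[n]}$ is nef and big. The corollary then applies to every nef class, by Kawamata--Viehweg vanishing.

\section{The noetherian property}

Throughout this section we fix $v\in\cC$ and an arbitrary $p\in\cP$. The $\Z$-algebra~\eqref{Zalg} is called left and right noetherian if, for each $i$, all graded submodules of the left module $\bigoplus_jA_{ji}$ and of the right module $\bigoplus_jA_{ij}$ are finitely generated.

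We begin with a multigraded version of an argument from~\cite{AV90}. It rests on Fujita's vanishing theorem~\cite[Thm.~1.4.35]{Laz04}: given a coherent sheaf $\cK$ and an ample bundle $\cM$ on a projective variety, there is an $N$ such that $\cK\otimes\cM^N\otimes\cM'$ has no higher cohomology for any nef line bundle $\cM'$. We order $\N^s$ componentwise and write $\mathbf 1=(1,\ldots,1)$.

\begin{lemma}\label{av}
Let $\cN$ be a coherent sheaf on a projective variety $Y$. Let $\cM_a$, $a\in\N^s$, be nef line bundles whose numerical classes are additive in $a$, with $\cM_{\mathbf 1}$ ample. Suppose that subspaces $I_a\subset H^0(\cN\otimes\cM_a)$ satisfy
\begin{equation}\label{incl}
H^0(\cM_{a'}\otimes\cM_a^{-1})\,I_a\subset I_{a'},\qquad a'\ge a+\mathbf 1 .
\end{equation}
Then there exist $a$ and $N\geq1$ such that \eqref{incl} is an equality for all $a'\ge a+N\mathbf 1$.
\end{lemma}
\begin{proof}
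Let $\cI_a\subset\cN$ be the image of $I_a\otimes\cM_a^{-1}$, and choose $a$ with $\cI_a$ maximal. Let $\cK$ be the kernel of $I_a\otimes\cO_Y\to\cI_a\otimes\cM_a$. By Fujita's theorem and Castelnuovo--Mumford regularity, there is an $N\ge1$ such that for $a'\ge a+N\mathbf 1$ the bundle $\cM=\cM_{a'}\otimes\cM_a^{-1}$ is globally generated and $H^1(\cK\otimes\cM)=0$.

Global generation and~\eqref{incl} give $\cI_a\subset\cI_{a'}$, so these sheaves are equal. The vanishing then gives
\[
H^0(\cM)\,I_a=H^0(\cI_a\otimes\cM_{a'})\supset I_{a'} .\qedhere
\]
\end{proof}

Leading terms are indexed by the monoid
\begin{equation}
\Sigma=\{u=(j,\la)\mid j\ge0,\ \la\in B_{jd}\text{ dominant}\}.
\end{equation}
For $u\in\Sigma$, form $\cL_\la$ and $Z_\la$ in degree $jv$, and let $\cN_p(u)=(Z_\la/P_\la)\cL_\la|_p$. This is a line bundle on $E^n$ whose sections are meromorphic functions on $\C^n$. Let $V_p(u)$ be its space of $W_\la$-invariant global sections. By Theorem~\ref{flat}, this is exactly the space of coefficients of $T^\la$ in the elements of $S_p(jv)$ that have no larger exponent. If $D$ and $D'$ have the leading terms $cT^\la$ and $c'T^\mu$, then $D'D$ has the leading term
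\begin{equation}\label{lead}
c'\cdot(T^\mu c)\,T^{\la+\mu}.
\end{equation}
In particular, a product of nonzero operators is nonzero.

The monoid $\Sigma$ is the set of lattice points in a rational polyhedral cone. The hyperplanes $\beta\cdot\la=j\rho$, one for each weight of degree $v$, cut it into finitely many closed \emph{chambers}. By Gordan's lemma each chamber is a finitely generated monoid. If $u=(j,\la)$ and $u'=(j',\mu)$ lie in the same chamber, then
\begin{equation}\label{mult}
\cN_p(u+u')=\cN_{p+jv}(u')\cdot T^\mu\cN_p(u).
\end{equation}
Indeed, for each weight the two factors on the right contribute to~\eqref{PZ} the ranges
\[
(j+j')\rho\le k<j\rho+\beta\cdot\mu,\qquad j\rho+\beta\cdot\mu\le k<\beta\cdot(\la+\mu).
\]
Their signed lengths do not have opposite signs. Hence their disjoint union is the range occurring on the left. The same holds for the factors of $P_\la$, since $\la$ and $\mu$ are dominant.

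Now let $K$ be a graded submodule of $\bigoplus_jA_{j0}$ or of $\bigoplus_jA_{0,-j}$. For $u=(j,\la)$, let $I_u$ be the space of coefficients of $T^\la$ in the elements of the $j$th piece of $K$ that have no larger exponent. We say that $u$ \emph{covers} $u'$ if $u'-u\in\Sigma$ and $I_{u'}$ is spanned by the products~\eqref{lead} of elements of $I_u$ with leading coefficients of index $u'-u$, taken on the appropriate side. Each $u$ covers itself.

\begin{lemma}\label{cover}
Let $u_0,u_1,\ldots,u_s$ lie in one chamber. Then there is a finite subset of $\Sigma$ such that each point of $u_0+\N u_1+\cdots+\N u_s$ is covered by one of its elements.
\end{lemma}
\begin{proof}
We use induction on $s$, the case $s=0$ being clear. We may assume that $u_1,\ldots,u_s$ are nonzero. Write $u_0=(j_0,\la_0)$ and
\[
u(a)=\sum_{i=1}^sa_iu_i=(j(a),\mu(a)),\qquad a\in\N^s .
\]
Let $W_*$ be the stabilizer of $\mu(\mathbf 1)$. As the exponents are dominant, $W_*$ fixes every $\mu(a)$, and it is the full stabilizer of $\mu(a)$ when $a\ge\mathbf 1$. In particular, translation by $q\mu(a)$ descends to $E^n/W_*$.

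For a left submodule we put
\[
\cM_a=T^{-\mu(a)}\cN_{p+j_0v}(u(a)),\qquad \cN=\cN_p(u_0),\qquad I_a=T^{-\mu(a)}I_{u_0+u(a)} .
\]
For a right submodule we put
\[
\cM_a=\cN_{p-(j_0+j(a))v}(u(a)),\qquad \cN=T^{-\la_0}\cN_{p-j_0v}(u_0),\qquad I_a=T^{-\la_0}I_{u_0+u(a)} .
\]
In both cases \eqref{mult} shows that $I_a\subset H^0(\cN\otimes\cM_a)$. It also shows that for $a'\ge a$ the bundle $\cM_{a'}\otimes\cM_a^{-1}$ is a $W_*$-equivariant translate of $\cN_{p'}(u(a'-a))$. Here $p'$ is the parameter of the operators that carry the piece $j_0+j(a)$ of $K$ to the piece $j_0+j(a')$. Consequently the numerical class of $\cM_a$ is additive in $a$.

By Lemma~\ref{pos}, the $\cM_a$ descend to nef bundles on $E^n/W_*=Y'\times\PP^{n-k}$, and $\cM_{\mathbf 1}$ descends to $\cM'\boxtimes\cO(c)$ with $\cM'$ ample. If $c>0$, let $Y=E^n/W_*$. If $c=0$, then by additivity all the $\cM_a$ have degree zero on $\PP^{n-k}$, and we let $Y=Y'$. Either way the $\cM_a$ descend to $Y$, and $\cM_{\mathbf 1}$ is ample on it. We replace $\cN$ by its direct image on $Y$.

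For $a'\ge a+\mathbf 1$, the space $H^0(Y,\cM_{a'}\otimes\cM_a^{-1})$ is precisely the translate of $V_{p'}(u(a'-a))$. Hence \eqref{incl} holds by~\eqref{lead}. Lemma~\ref{av} now provides $a$ and $N$ such that $u_0+u(a)$ covers $u_0+u(a')$ for all $a'\ge a+N\mathbf 1$. The remaining $a'$ lie in finitely many sets on which one coordinate is fixed, and the induction hypothesis applies to each of these.
\end{proof}

\begin{theorem}\label{noeth}
For every $v\in\cC$ and $p\in\cP$, the $\Z$-algebra~\eqref{Zalg} is left and right noetherian, and products of nonzero composable elements are nonzero.
\end{theorem}
\begin{proof}
Since $p$ is arbitrary, it suffices to consider a submodule $K$ as above. Applying Lemma~\ref{cover} to each chamber, we get a finite set of indices $u$ that together cover $\Sigma$. Choose finitely many elements of $K$ whose leading coefficients span the corresponding spaces $I_u$, and let $K'$ be the submodule they generate. Every nonzero homogeneous element of $K$ has the same leading term as an element of $K'$. Subtraction lowers its leading exponent within a finite set $B_{jd}$, so $K=K'$. The last assertion was noted below~\eqref{lead}.
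\end{proof}

When $p+v=p$, the $\Z$-algebra comes from a connected graded algebra, for which the graded and ungraded noetherian properties agree. We single out two such cases.

\begin{corollary}
Let $p$ be arbitrary. Let either $m=0$ and $v=(1,0,0)$, or $m\le7$ and $v=(2,0,0,1,\ldots,1)$. Then $\bigoplus_{j\ge0}S_p(jv)$ is a finitely generated noetherian domain.
\end{corollary}

The first of these algebras is the $n$-variable analogue of the Sklyanin difference operator algebra. The second deforms the $n$th symmetric power of a del Pezzo surface of degree $8-m$ in its anticanonical polarization.

\appendix
\section*{Appendix A. Proof of Lemma 3.3}
\addcontentsline{toc}{section}{Appendix A. Proof of Lemma 3.3}
\renewcommand{\thesection}{A}
\setcounter{equation}{0}

For $\la=0$ we can take $D=fZ_0$, so let $\la\ne0$. We work with germ families at $p_0$. Choose a small vector $\xi_1$ in the interior of the dominant chamber, and put
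\begin{equation}
\xi(s)=(1-s)\la+s\xi_1,\qquad0\le s\le1 .
\end{equation}
For $s>0$ this segment meets the wall $a=0$ of an affine root with $\al>0$ exactly when
\begin{equation}\label{walls}
0<k<\al\cdot\la .
\end{equation}
None of these walls contains $\la$. For generic $\xi_1$ they are therefore met at distinct times.

For each weight $(\beta,y,\rho)$ and each $k\in\rho+\Z$, put
\begin{equation}
\phi(\xi)=\beta\cdot\xi-k,\qquad\hat\phi=\beta\cdot z+y+kq .
\end{equation}
We call $\phi$ \emph{active} at time $s$ if $\phi(\xi(s))+s\rho\le1/2$. The numbers $\phi(\la)$ and $\phi(0)+\rho$ are integers, and $\xi_1$ is small. So $\phi$ is active at time $0$ if and only if $k\ge\beta\cdot\la$, and at time $1$ if and only if $k\ge\rho$. The defining expression is affine in $s$. Hence the forms that pass from inactive to active are those with
\begin{equation}\label{enter}
\rho\le k<\beta\cdot\la,
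\end{equation}
and each does so once.

We shall construct, for each time $s$, an expression $C=\sum c_\nu T^\nu$ supported in $\la+\Z^n$ with the following properties.

\medskip\noindent
(a) It satisfies (ii), and for every $\xi$ it has type $(\xi,b)$ after multiplication by a unit.

\smallskip\noindent
(b) If $\phi$ is active at time $s$ and $\phi(\nu)>0$, then $c_\nu$ vanishes along $\hat\phi\in\Lambda$.

\smallskip\noindent
(c) For every $W$-invariant norm and every $\nu$ in the support,
\begin{equation}
\|\nu-\xi(s)\|\le\|\la-\xi(s)\| .
\end{equation}

\noindent
At time $0$ we take $C=T^\la$. Property~(c) persists as $s$ increases, by the triangle inequality. We change $C$ only at the following two kinds of event. If several occur at the same time, those of the first kind are carried out first.

When a form $\phi$ becomes active, we multiply $C$ by $\theta(\hat\phi)$. This preserves (a) and (c), and secures (b).

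When $\xi(s)$ lies on one of the walls~\eqref{walls}, we first multiply $C$ by a unit so that it has type $(\xi(s),b)$. We choose a $\Lambda^n$-periodic family $h$ that is a unit times $1/\theta(\hat a)$, and make the replacement
\begin{equation}\label{step}
C\ \longmapsto\ hC+s_a(hC).
\end{equation}
Since $s_a$ fixes $\xi(s)$, the type and property~(c) are preserved. The reflection $s_a$ also permutes the forms that are active at time $s$, and $h$ is regular along their hyperplanes, so (b) is preserved.

It remains to check (ii). Along $H(a,\omega)$ we have $\chi_{\kappa+2bq}(\xi(s))=1$. Also, $h+s_ah$ is regular there, because periodicity gives $s_ah=h\circ\sigma$ in the notation of Lemma~\ref{refl}. That lemma therefore applies. Along all other root hyperplanes, both terms of~\eqref{step} satisfy the residue condition separately.

Next we follow the coefficient of $T^\la$. Just before the step~\eqref{step}, the support lies in the Euclidean ball with centre $\xi(s')$ whose boundary passes through $\la$, for some $s'<s$. This ball meets the sphere through $\la$ with centre $\xi(s)$ only at $\la$. The point $s_a\la\ne\la$ is on that sphere, so it is not in the support. Thus \eqref{step} just multiplies $c_\la$ by $h$. By \eqref{walls} and~\eqref{enter}, at time $1$ we have
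\begin{equation}\label{clam}
c_\la=U\,\frac{Z_\la}{P_\la}\prod_{\al\cdot\la>0}\theta(\al\cdot z)
\end{equation}
for some unit $U$. We may assume that $C$ now has type $(0,b)$. At time $1$, property~(b) is condition~(iii).

We apply (c) at time $1$ to two norms. The first has the convex hull of $W\la$ as its unit ball, and gives $\|\nu\|\le1+2\|\xi_1\|$. Since $\la+\Z^n$ is discrete and $\xi_1$ is small, the support lies in this convex hull. In particular, its $W$-orbit lies in $B_d$ and has $\la$ as its largest point. The second norm is the Euclidean one. Since $\xi_1$ is strictly dominant, $\la$ is the unique point of $W\la$ nearest to $\xi_1$. So the support contains no other point of $W\la$.

Finally, set
\begin{equation}
h=\frac{fZ_\la}{|W_\la|\,P_\la\,c_\la},\qquad D=\sum_{w\in W}w(hC).
\end{equation}
The family $h$ is $\Lambda^n$-periodic. By~\eqref{clam} it has at most simple poles, and these lie along the hyperplanes $\al\cdot z\in\Lambda$. Hence $D$ satisfies (i) and (iii), as well as the residue conditions along all root hyperplanes with $k\ne0$. Along $\al\cdot z=\omega$ we pair the terms $w$ and $s_\al w$, and apply Lemma~\ref{refl} to $wC$ with the functions $wh$ and $s_\al wh$. Thus $D$ is admissible.

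No exponent of $D$ exceeds $\la$, and only the terms with $w\in W_\la$ contribute to $T^\la$. Each of them contributes $fZ_\la/(|W_\la|P_\la)$, which proves the lemma. \qed

\section*{Appendix B. The surfaces $\FF_1$ and $\PP^2$}
\addcontentsline{toc}{section}{Appendix B. The surfaces $\FF_1$ and $\PP^2$}
\renewcommand{\thesection}{B}
\setcounter{equation}{0}
\setcounter{theorem}{0}

Blowing up one general point of the anticanonical curve on $\FF_1$, or two on $\PP^2$, gives a surface $X=X_{p_0}$ with $m=1$ and $p_0$ in general position. It is a smooth quadric blown up at one point. If a divisor class is pulled back under a birational morphism of smooth projective surfaces, then the global sections described in Lemma~\ref{hilb} are the same on both surfaces.

The classes pulled back from $\FF_1$, under contraction of $\sff-\se_1$, are those with $r_1=d$. Among them, $\cC$ contains ample classes of $\FF_1^{[n]}$, as one sees by increasing $b$. Theorems~\ref{limit}, \ref{flat} and~\ref{noeth} therefore give a flat noetherian deformation of $\FF_1^{[n]}$ over all of $\cP$.

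The class of a line in $\PP^2$ pulls back to $\sh-\se_1$. The degree
\begin{equation}
v=(d,b,r,r_1)=(n,1-n,1,n)
\end{equation}
thus corresponds to the bundle $\cM=\cO(\cO_{\PP^2}(n),1)$ on $(\PP^2)^{[n]}$. This bundle is very ample, as it defines the embedding in a Grassmannian given by curves of degree $n$~\cite{CG90}. The degree $v$ is not in $\cC$, but the following holds.

\begin{proposition}
For all large $j$ we have $S_{p_0}(jv)=H^0((\PP^2)^{[n]},\cM^j)$, and the spaces $S_p(jv)$ form a vector bundle of this rank outside a closed analytic subset of $\cP$ that avoids $p_0$.
\end{proposition}
\begin{proof}
The equality is Theorem~\ref{limit}. An alternating section vanishes on the diagonals automatically. Since $r=1$, it follows that $\cS(v)|_{p_0}$ is a direct summand of the direct image of $M_v^{\boxtimes n}$ on $\PP^n$. As $H^1(X,M_v)=0$, the K\"unneth formula and the Leray spectral sequence give $H^1(\PP^n,\cS(v)|_{p_0})=0$. So every element of $S_{p_0}(v)$ extends to a holomorphic family near $p_0$.

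For large $j$, the space $H^0(\cM^j)$ is spanned by $j$-fold products of sections of $\cM$. By Lemma~\ref{prod} these products extend too, because $p+iv$ tends to $p_0$ as $p$ does. Hence $\dim S_p(jv)\ge\dim S_{p_0}(jv)$ near $p_0$. The loci where the dimension is at least a given number are closed analytic sets. So the inequality holds on all of $\cP$, and it is strict only on a closed analytic set that avoids $p_0$. Outside this set, Grauert's theorem gives a vector bundle.
\end{proof}

Replacing $v$ by a large multiple, we obtain a deformation~\eqref{Zalg} of the section ring of $(\PP^2)^{[n]}$ that is flat outside a countable union of proper analytic subsets of $\cP$, none of which contains $p_0$. We do not know whether these subsets are empty.

\end{document}
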